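\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbf L}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
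\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Orthogonal calculus for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop orthogonal calculus for functors from $G$-representations to $G$-spaces, where $G$ is any compact Lie group. For every non-zero representation $W$, we prove that $W$-homogeneous functors are equivalent to genuine $G$-spectra with an action of $O(W)$. This extends a theorem of Yavuz for $G=C_2$. For finite groups, Bhattacharya and Hu described the layers when $W$ is a sum of one-dimensional representations and the derivatives are bounded below; we need neither hypothesis. We also construct a single tower indexed by dimension, whose layers are classified by $O(n)$-free genuine $(G\times O(n))$-spectra, and a global tower, whose layers are classified by $O(n)$-global spectra.
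\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

The orthogonal calculus of Weiss \cite{Wei95,Wei98} approximates a functor from inner product spaces to pointed spaces by a tower of polynomial functors. It is useful because of the classification theorem, which says that the $n$-th layer has the form
\[
V\mapsto\Omega^\infty[(S^{\R^n\otimes V}\wedge\Theta)_{hO(n)}],
\]
where the $O(n)$-spectrum $\Theta$ can be read off from the $n$-th derivative. Barnes and Oman \cite{BO13} refined this to an equivalence of homotopy theories.

Functors such as $V\mapsto BO(V)$ also make sense when $V$ is a representation, and one would like a calculus that remembers the group action. Tynan \cite{Tyn17} and Taggart \cite{Tag22} treated complex conjugation in unitary calculus. Yavuz \cite{Yav24} built a calculus on real $C_2$-representations, with degrees indexed by the representations $\R^{p+q\delta}$, where $\delta$ is the sign representation. For $p,q\geq1$, her main theorem classifies the $(p,q)$-homogeneous functors by genuine $C_2$-spectra with an action of $O(\R^{p+q\delta})$.

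Bhattacharya and Hu \cite{BH24} constructed approximations and derivatives for every finite group. Their description of the layer of degree $W$ \cite[Main Theorem 3]{BH24} requires that $W$ be a sum of one-dimensional representations and that the derivative be uniformly bounded below. It is given in terms of a system of spectra, indexed on the universe generated by the one-dimensional representations. They ask whether these restrictions can be overcome, so that a layer is classified by one genuine $G$-spectrum, and whether the theory extends to compact Lie groups and to global homotopy theory. The cases of a general group and of a global calculus are also raised in \cite[Section 1.3]{Yav24}. Both papers point to the same obstacle: the cofibre sequence which relates successive derivatives is only available when the degree grows by a one-dimensional representation.

\subsection{$G$-equivariant orthogonal calculus}

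We answer these questions. Let $G$ be a compact Lie group. An input functor $F$ assigns an $H$-space $F(V)$ to each representation $V$ of each closed subgroup $H$ (Section \ref{sec:input}). For an $H$-representation $A$, we follow Yavuz in calling $F$ \emph{strongly $A$-polynomial} if Weiss's map $F\to\tau_AF$ is an equivalence. For a $G$-representation $W$, we say that $F$ is \emph{$W$-polynomial} if it is strongly $(W\oplus\alpha)$-polynomial for every irreducible representation $\alpha$ of every closed subgroup. A pointed $W$-polynomial functor is \emph{$W$-homogeneous} if its strongly $W$-polynomial approximation $T_WF$ is trivial. For $G=C_2$ these are the notions of \cite{Yav24}.

\begin{xxthm}[Theorem \ref{thm:class}]\label{thmA}
Let $G$ be a compact Lie group and $W$ a non-zero $G$-representation. Sending $\Theta$ to the functor
\[
V\mapsto\Omega^\infty[(S^{W\otimes V}\wedge\Theta)_{hO(W)}]
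\]
is an equivalence from the $\infty$-category of genuine $G$-spectra with an action of $O(W)$ to the $\infty$-category of $W$-homogeneous functors.
\end{xxthm}

Here $G$ acts on $O(W)$ by conjugation. The polynomial conditions of \cite{BH24} raise the degree only in one-dimensional directions, and ours are in general stronger. This cannot be avoided, since Theorem \ref{thmA} shows that every functor of the displayed form satisfies them.

The approximations can also be arranged in a single tower. We say that $F$ is \emph{$n$-polynomial} if it is strongly $A$-polynomial for every representation $A$, of any closed subgroup, with $\dim A>n$. There is a universal $n$-polynomial approximation $P_nF$, and $F$ is \emph{$n$-homogeneous} if $F\simeq P_nF$ and $P_{n-1}F\simeq *$. Let $\F_n$ be the family of closed subgroups of $G\times O(n)$ which meet $O(n)$ trivially.

\begin{xxthm}[Theorems \ref{thm:class} and \ref{thm:layers}]\label{thmB}
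For $n\geq1$, the $n$-homogeneous functors are equivalent to the $O(n)$-free genuine $(G\times O(n))$-spectra. Every pointed input functor $F$ has fibre sequences
\[
\Omega^\infty[(E\F_n)_+\wedge_{O(n)}(S^{\R^n\otimes V}\wedge\Theta^n_F)]\to P_nF(V)\to P_{n-1}F(V).
\]
The restriction of $\Theta^n_F$ to the graph of a representation $A\colon H\to O(n)$ is the $H$-spectrum formed by the $A$-th derivative of $F$. If $P_0F\simeq*$, these fibre sequences are principal.
\end{xxthm}

The towers for different groups fit together.

\begin{xxthm}[Theorem \ref{thm:global}]\label{thmC}
Global functors have polynomial approximations $P_n$ which restrict to those of Theorem \ref{thmB} for every compact Lie group. For $n\geq1$, the $n$-homogeneous global functors are equivalent to the $O(n)$-global spectra.
\end{xxthm}

The key step is Theorem \ref{thm:fixed}: a map becomes an equivalence after polynomial approximation if and only if this holds for its $H$-fixed points, for every $H$. On fixed points, Schur's lemma makes every irreducible representation behave like a line, and the missing cofibre sequence reappears. Moreover, coinduction from a proper subgroup strictly raises the degree. This shows that the extra terms in the equivariant Freudenthal theorem are invisible to a given layer, which is why the layers are genuine infinite loop spaces.

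Our formal framework is due to Anel, Biedermann, Finster and Joyal. They study towers of left exact localisations through pushout products and a Blakers--Massey theorem \cite{ABFJ18,ABFJ20,ABFJ23}, and in \cite{ABFJ26} they apply this to non-equivariant orthogonal calculus, including the stability of its layers.

\subsection{Future work}

We do not study convergence of the towers, and we do not compute the higher derivatives of functors such as $BO(-)$. It would also be interesting to compare this calculus with Dotto's equivariant Goodwillie calculus \cite{Dot17}.

\section{Preliminaries}

This section collects the results that we import from equivariant homotopy theory and from higher topos theory. Subgroups are always closed, and representations are finite dimensional, real and orthogonal. We write $\LL(V,X)$ for the space of linear isometric embeddings and $\LL^H(V,X)$ for the equivariant ones. Given an embedding, $X-V$ is the orthogonal complement of its image. We identify $A\otimes X$ with $\Hom(A,X)$.

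\subsection{Equivariant spectra}\label{sec:spectra}

We use orthogonal $H$-spectra, with homotopy groups and $\Omega^\infty$ formed over a complete universe. The following facts are in \cite[Chapter 3]{Sch18}. Smashing with an $H$-CW complex, mapping out of a finite one, induction and coinduction all preserve equivalences, cofibre sequences and sums. A map is an equivalence if and only if it is one on the geometric fixed points $\Phi^K$ for all $K\leq H$. We have $\Phi^K\Sigma^\infty X\simeq\Sigma^\infty X^K$. By the Wirthm\"uller isomorphism, $\Phi^H$ vanishes on spectra coinduced from a proper subgroup.

For a family $\F$ of subgroups of a compact Lie group $\Gamma$, let $\Sp^\F$ be the $\infty$-category obtained from orthogonal $\Gamma$-spectra by inverting the maps which are isomorphisms on $\pi_*^\Lambda$ for all $\Lambda\in\F$. It is stable, and the spectra $\Sigma^\infty(\Gamma/\Lambda)_+$ for $\Lambda\in\F$ are compact generators which corepresent $\pi_0^\Lambda$ \cite[Section IV.6]{MM02}.

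\subsection{Left exact localisations}

We work in an $\infty$-category of presheaves. A class of maps is \emph{saturated} if it contains the equivalences and is closed under composition and under colimits in the arrow category. The saturated class $\K$ generated by a set of maps is the left class of a factorisation system $(\K,\RR)$ \cite[Proposition 5.5.5.7]{Lur09}. It is closed under cobase change, and if $f$ and $gf$ lie in $\K$ then so does $g$. Every map is the colimit of its base changes to representable objects, so it lies in $\K$ if these do.

We write $\Delta u$ for the diagonal of a map and $u\pp v$ for the pushout product. For $u\colon X\to B$ and $v\colon Y\to B$, the fibrewise join $u\star v$ is the map to $B$ from the pushout of $X\leftarrow X\times_BY\to Y$. It is a base change of $u\pp v$. If $\K$ is stable under base change and $u\in\K$, then
\begin{equation}\label{eq:join}
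u\star v\in\K,
\end{equation}
because the map from $X$ to the pushout is a cobase change of a base change of $u$.

The next criterion is a form of results in \cite{ABFJ22,ABFJ23}. We include the proof.

\begin{lemma}\label{lem:lex}
Let $\K$ be generated by a set $\Sigma$ of maps with representable targets. Suppose that for each $u\in\Sigma$, the diagonal $\Delta u$ and all base changes of $u$ to representables lie in $\K$. Then the localisation onto the $\Sigma$-local objects is left exact, and $\K$ is the class of maps that it inverts.
\end{lemma}

\begin{proof}
Colimits are universal, so the maps all of whose base changes lie in $\K$ form a saturated class containing $\Sigma$. Thus $\K$ is stable under base change.

Let $\RR(B)$ be the $\infty$-category of maps in $\RR$ with target $B$. For $u\colon A\to B$ in $\Sigma$, stability under base change shows that $u^*\colon\RR(B)\to\RR(A)$ is fully faithful and that $u_*$ takes $\RR(A)$ to $\RR(B)$. For $Y\in\RR(A)$ and any $Z\to A$, the counit induces the map
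\[
\Map_A(Z,u^*u_*Y)=\Map_A(Z\times_BA,Y)\to\Map_A(Z,Y).
\]
This is restriction along a base change of $\Delta u$, so it is an equivalence. Hence $u^*\colon\RR(B)\to\RR(A)$ is an equivalence. Membership of $\RR$ can be tested after base change to representables, so by descent $B\mapsto\RR(B)$ takes colimits to limits. It follows that $u^*$ is an equivalence for every $u\in\K$.

Suppose that $g$ and $gf$ lie in $\K$. Factor $f=rl$ with $l\in\K$ and $r\in\RR$, and write $r=g^*r'$ with $r'\in\RR$. Then $gf=r'g'l$, where $g'$ is a base change of $g$. So $r'$ is an equivalence and $f\in\K$. Thus $\K$ is strongly saturated and stable under base change, and \cite[Propositions 5.5.4.15 and 6.2.1.1]{Lur09} apply.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1.1]{ABFJ20}}]\label{thm:BM}
Suppose that $\K$ is stable under base change. Let $C$ be the pushout of $f\colon Z\to X$ and $g\colon Z\to Y$. If $\Delta f\pp\Delta g\in\K$, then $Z\to X\times_CY$ lies in $\K$.
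\end{theorem}

\section{Equivariant functor categories}

In this section we set up the input category and its fixed point categories, and recall the derivatives.

\subsection{The input functors}\label{sec:input}

Let $F$ be a continuous functor from inner product spaces and linear isometric embeddings to $G$-spaces. If $V$ is a representation of $H\leq G$, then $H$ acts diagonally on $F(V)$.

\begin{definition}
The \emph{input category} $\E_G$ is the $\infty$-category of such functors, in which a map is an equivalence if it is a weak equivalence on $F(V)^H$ for all $H\leq G$ and all $H$-representations $V$. The \emph{fixed point category} $\E^H$ is the $\infty$-category of functors from $\LL^H$ to spaces. We write $F^H\in\E^H$ for $V\mapsto F(V)^H$.
\end{definition}

The functor $F\mapsto F(V)^H$ is corepresented by $L_{H,V}=G\times_H\LL(V,-)$. There is a cofibrantly generated model structure with these equivalences and with cells $L_{H,V}\times D^k$ \cite{LNP22}. The functors $F\mapsto F(V)^H$ preserve homotopy colimits and jointly detect equivalences, so $\E_G$ is the $\infty$-category of presheaves on the objects $L_{H,V}$ \cite[Corollary 5.1.6.11]{Lur09}. The functor $F\mapsto F^H$ preserves limits and colimits. So does restriction $\E_G\to\E_H$, whose left adjoint is $G\times_H-$.

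An enriched functor on $G$-representations is determined by its values on trivial representations \cite[Section V.1]{MM02}. So the pointed objects of $\E_{C_2}$ form the homotopy theory of input functors in \cite{Yav24}.

\subsection{Derivatives}

Let $A$ and $V$ be $H$-representations. Let $\gamma_A(V,X)$ be the vector bundle over $\LL(V,X)$ with fibre $\Hom(A,X-V)$. Write $S\gamma_A(V,X)$ for its sphere bundle and $\J_A(V,X)$ for its Thom space. The projection induces a map
\[
s_{H,V,A}\colon G\times_HS\gamma_A(V,-)\to L_{H,V}.
\]
We write $s^H_{V,A}$ for the corresponding map in $\E^H$. Its value at $X$ is the sphere bundle of $\Hom_H(A,X-V)$ over $\LL^H(V,X)$.

Let $\Nat$ denote the space of all natural transformations, with $H$ acting by conjugation. We set $\tau_AF(V)=\Nat(S\gamma_A(V,-),F)$. For pointed $F$, the \emph{$A$-th derivative} is the space of pointed transformations
\[
F^{(A)}(V)=\Nat(\J_A(V,-),F).
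\]
It is the homotopy fibre of $F(V)\to\tau_AF(V)$, since $\J_A(V,-)$ is the mapping cone of the projection. The restriction maps $S^{A\otimes U}\wedge\J_A(V\oplus U,-)\to\J_A(V,-)$ give structure maps $S^{A\otimes U}\wedge F^{(A)}(V)\to F^{(A)}(V\oplus U)$. If $A\neq0$, then the tensor product of $A$ with a complete universe is complete. So we obtain a genuine $H$-spectrum $\Theta F^{(A)}$, whose space at $A\otimes V$ is $F^{(A)}(V)$.

The following is a version of \cite[Proposition 4.2]{Wei95}.

\begin{lemma}\label{lem:cells}
The functor $S\gamma_A(V,-)$ is a finite cell complex in $\E_H$. Its cells are $(H\times_K\LL(V\oplus U,-))\times D^k$, where the list of triples $(K,U,k)$ does not depend on $V$.
\end{lemma}

\begin{proof}
Filter the unit sphere of $\Hom(A,X-V)$ by rank. Let $M_r$ be the space of pairs $(U,a)$, where $U\subseteq A$ has dimension $r$ and $a$ is a positive semidefinite operator on $U$ of trace one. This is an equivariant disc bundle over a Grassmannian, and $\partial M_r$ is the locus where $a$ is singular. Let $p_U$ be the projection onto $U$. Send $(U,a)\in M_r$ and $f\oplus g\in\LL(V\oplus U,X)$ to $(f,g\sqrt a\,p_U)$. By polar decomposition, this maps the part over $M_r\setminus\partial M_r$ bijectively onto the stratum of rank $r$, and the part over $\partial M_r$ into lower strata. All spaces are compact Hausdorff, so the $r$-th stage of the filtration is the resulting pushout. Finally, $(M_r,\partial M_r)$ is a finite $H$-CW pair \cite{Ill83}, and over a cell $H/K\times D^k$ the tautological bundle has the form $(H\times_KU)\times D^k$.
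\end{proof}

\section{Equivariant polynomial functors}

Non-equivariantly, polynomial approximation is the localisation at the sphere bundle projections. We define it in the same way, and then reduce its study to fixed points.

\subsection{Polynomial approximation}

\begin{definition}
A \emph{system} $\I$ assigns to each $H\leq G$ a collection $\I(H)$ of $H$-representations, closed under isomorphism, conjugation and restriction to subgroups. Let $\K_\I$ be the saturated class in $\E_G$ generated by the maps $s_{H,V,A}$ with $A\in\I(H)$. Let $\K^H_\I$ be the saturated class in $\E^H$ generated by the maps $s^H_{V,A}$ with $A\in\I(H)$.
\end{definition}

We call $F$ \emph{strongly $A$-polynomial}, for an $H$-representation $A$, if $F(V)^K\to\tau_AF(V)^K$ is a weak equivalence for all $K\leq H$ and all $K$-representations $V$. Thus $F$ is local for $\K_\I$ if and only if it is strongly $A$-polynomial for every $A$ in $\I$. We write $\langle n\rangle$ for the system of all representations of dimension at least $n$, and $\I\oplus\I'$ for the system of sums $A\oplus B$ with $A$ in $\I$ and $B$ in $\I'$.

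\begin{theorem}\label{thm:approx}
The following hold in $\E_G$, and likewise for the classes $\K^H_\I$ in $\E^H$.
\begin{enumerate}
\item The class $\K_\I$ consists of the maps inverted by a left exact localisation $T_\I$. The local objects are closed under filtered colimits.
\item If every member of $\I'$ contains a member of $\I$, then $\K_{\I'}\subseteq\K_\I$.
\item If $u\in\K_\I$ and $v\in\K_{\I'}$, then $u\pp v\in\K_{\I\oplus\I'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A map $L_{K,U}\to L_{H,V}$ is given by a conjugation of $K$ into $H$ and a $K$-embedding $V\to U$. The base change of $s_{H,V,A}$ along it is induced up from $K$, from the sphere bundle of
\begin{equation}\label{eq:basechange}
C\oplus\gamma_A(U,-),\qquad C=\Hom(A,U-V).
\end{equation}
This sphere bundle is the pushout product of $S\gamma_A(U,-)\to\LL(U,-)$ with $S(C)\to*$. Since $S(C)$ is a $K$-CW complex and $\I$ is closed under restriction, the base change lies in $\K_\I$.

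Write $s_{H,V,A}$ as $S\to L$. Any base change of its diagonal to a representable is a base change of the section $L_{K,U}\to L_{K,U}\times_LS$ given by some map $L_{K,U}\to S$. Such a map is a $K$-fixed unit vector of $C$, so $C=\R\oplus C'$. Then $L_{K,U}\times_LS$ is the fibrewise suspension of the sphere bundle of $C'\oplus\gamma_A(U,-)$, and the section is a cone point. So the section is a cobase change of the projection of that sphere bundle, which lies in $\K_\I$ as before. Lemma \ref{lem:lex} now gives the first claim of (1), and Lemma \ref{lem:cells} gives the second.

Part (2) follows from \eqref{eq:join}, since $s_{H,V,A\oplus B}=s_{H,V,A}\star s_{H,V,B}$.

For fixed $v$, the maps $u$ with $u\pp v\in\K_{\I\oplus\I'}$ form a saturated class, and symmetrically. So in (3) we may take $u$ and $v$ to be generators, associated to $A$ and $B$. A base change of $u\pp v$ to $L_{K,U}$ is the join of two sphere bundles of the form \eqref{eq:basechange}. It is therefore the join of $s_{K,U,A\oplus B}$ with another map, and \eqref{eq:join} applies.

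In $\E^H$ the same arguments apply, with $\Hom_H$ in place of $\Hom$ and with no change of group.
\end{proof}

\subsection{Fixed points}

\begin{theorem}\label{thm:fixed}
A map $f$ in $\E_G$ lies in $\K_\I$ if and only if $f^H$ lies in $\K_\I^H$ for every $H\leq G$.
\end{theorem}

\begin{proof}
The $H$-fixed points of $s_{K,V,A}$ form a bundle over $(G/K)^H$. Its fibres are the maps $s^H_{V,A}$, with $H$ acting on $V$ and $A$ through a conjugation into $K$. So it is a colimit of generators of $\K^H_\I$. As fixed points preserve colimits, this proves one direction.

Conversely, factor $f=rl$, with $l\in\K_\I$ and $r\colon F\to F'$ right orthogonal to $\K_\I$. Then $r^H\in\K^H_\I$ for all $H$. We show that $r^H$ is an equivalence by induction on $H$, which is legitimate because closed subgroups satisfy the descending chain condition. Suppose that $r^K$ is an equivalence for all $K<H$. We claim that for every $Y\in\E_H$ the map
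\begin{equation}\label{eq:fixed}
\Map(Y,F)\to\Map(Y,F')\times_{\Map(Y^H,F'^H)}\Map(Y^H,F^H)
\end{equation}
is an equivalence. Both sides take colimits in $Y$ to limits, so we may assume $Y=H\times_K\LL(V,-)$. If $K=H$, the claim is the Yoneda lemma. If $K<H$, then $Y^H$ is empty and the claim is the inductive hypothesis.

Let $s\colon S\to L$ be the projection $S\gamma_A(V,-)\to\LL(V,-)$, with $A\in\I(H)$. By the Yoneda lemma, the orthogonality of $r$ and $s$, and \eqref{eq:fixed} for $Y=S$, we have
\begin{align*}
\Map(L^H,F^H)&\simeq\Map(L,F')\times_{\Map(S,F')}\Map(S,F)\\
&\simeq\Map(L^H,F'^H)\times_{\Map(S^H,F'^H)}\Map(S^H,F^H).
\end{align*}
So $r^H$ is right orthogonal to $\K^H_\I$. It also lies in this class, so it is an equivalence.
\end{proof}

In particular, restriction to a subgroup preserves $\K_\I$ as well as local objects, so it commutes with $T_\I$. Induction preserves $\K_\I$, since it preserves the generators.

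Let $\alpha$ be an irreducible $H$-representation. By Schur's lemma, a non-zero $H$-map out of $\alpha$ is a positive multiple of an isometric embedding. Hence
\begin{equation}\label{eq:schur}
s^H_{V,\alpha}\quad\text{is the restriction map}\quad\LL^H(V\oplus\alpha,-)\to\LL^H(V,-).
\end{equation}
This holds whatever the dimension of $\alpha$, and it is our replacement for the cofibre sequence of \cite{Yav24}.

\begin{corollary}\label{cor:rep}
For each $H$-representation $V$, the map $\LL(V,-)\to*$ in $\E_H$ lies in $\K_{\langle1\rangle}$.
\end{corollary}

\begin{proof}
For $K\leq H$, its $K$-fixed points are a composite of maps \eqref{eq:schur} for the group $K$.
\end{proof}

\section{Equivariant homogeneous functors}

In this section we prove a suspension theorem and deduce that homogeneous functors form a stable $\infty$-category. We treat Theorems \ref{thmA} and \ref{thmB} together.

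\subsection{Homogeneous functors}

A \emph{degree} $d$ is either an integer $n\geq1$, or a non-zero $G$-representation $W$, in which case we set $n=\dim W$. In the first case let $\I=\langle n\rangle$. In the second let $\I(H)$ consist of the $H$-representations which contain $W|_H$. Let $\I^0$ and $\I^+$ be the systems of members of $\I$ of dimension equal to $n$ and greater than $n$, respectively. We set
\[
T_d=T_\I,\qquad P_d=T_{\I^+},\qquad P_0=T_{\langle1\rangle},
\]
so that $T_n=P_{n-1}$. By Theorem \ref{thm:approx}(2), the $P_d$-local functors are the $d$-polynomial functors of the introduction. By Theorem \ref{thm:approx}(2) and (3),
\begin{equation}\label{eq:product}
\K_{\I^+}\subseteq\K_\I\subseteq\K_{\langle1\rangle},\qquad\K_\I\pp\K_{\langle1\rangle}\subseteq\K_{\I^+},
\end{equation}
and the same holds in $\E^H$.

\begin{definition}
A pointed functor $F$ is \emph{$d$-reduced} if $T_dF\simeq*$. It is \emph{$d$-homogeneous} if it is also $d$-polynomial. We write $\HH_d$ for the $\infty$-category of $d$-homogeneous functors.
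\end{definition}

By left exactness, the fibre $D_dF$ of $P_dF\to T_dF$ is $d$-homogeneous for every pointed $F$. For $G=C_2$ and $W=\R^{p+q\delta}$, the functors $T_W$ and $P_W$ are the localisations $T_{p,q}$ and $T_{p+1,q}T_{p,q+1}$ of \cite[Section 4.3]{Yav24}.

\subsection{A suspension theorem}

\begin{lemma}\label{lem:raise}
Let $K<H$ be a proper subgroup. Precomposition with $\LL^H\to\LL^K$ takes $\K^K_\I$ into $\K^H_{\I^+}$.
\end{lemma}

\begin{proof}
Let $A\in\I(K)$. The coinduced representation $\Coind_K^HA$, of continuous $K$-maps $H\to A$, contains some $\tilde A\in\I^+(H)$. Indeed, its dimension is at least $2n$, and by the Peter--Weyl theorem its finite dimensional subrepresentations are dense. This suffices if $d=n$. If $d=W$, we apply the same theorem to $C(H/K,\R)$, noting that $\Coind_K^HA$ contains $W\otimes C(H/K,\R)$, which properly contains $W$.

Frobenius reciprocity gives an inclusion $\Hom_H(X,\tilde A)\subseteq\Hom_K(X,A)$ for $H$-representations $X$. Taking adjoints, $\Hom_H(\tilde A,X)$ is a subspace of $\Hom_K(A,X)$, compatibly with orthogonal sums in $X$. So it is a natural direct summand.

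Precomposition preserves colimits, so it is enough to consider a generator $s^K_{V,A}$. Its base change along a map $\LL^H(U,-)\to\LL^K(V,-)$ is the sphere bundle of
\[
\Hom_K(A,U-V)\oplus\Hom_K(A,X-U).
\]
This bundle has $\Hom_H(\tilde A,X-U)$ as a summand. So the base change is the join of $s^H_{U,\tilde A}$ with another map, and it lies in $\K^H_{\I^+}$ by \eqref{eq:join}.
\end{proof}

\begin{theorem}\label{thm:susp}
Let $Y$ be $d$-reduced. For every $G$-representation $U$, the unit $\eta\colon Y\to\Omega^U\Sigma^UY$ is a $P_d$-equivalence. Hence so is $Y\to\Omega^\infty\Sigma^\infty Y$.
\end{theorem}

\begin{proof}
We may assume that $Y$ is a pointed cell complex. By Theorem \ref{thm:fixed}, it suffices to show that $\eta^H\in\K^H_{\I^+}$ for each $H$. Restriction to fixed points is a map
\[
\rho\colon\Map^H_*(S^U,S^U\wedge Y(X))\to\Map_*(S^{U^H},S^{U^H}\wedge Y(X)^H),
\]
natural in $X\in\LL^H$. We show that both $\rho\eta^H$ and $\rho$ lie in $\K^H_{\I^+}$.

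Let $Z\in\E^H$ be pointed with $Z\to*$ in $\K^H_\I$. The diagonal of this map also lies in $\K^H_\I$, by left exactness. So $Z\to\Omega\Sigma Z$ lies in $\K^H_{\I^+}$, by \eqref{eq:product} and Theorem \ref{thm:BM}. This applies to every suspension of $Y^H$, and $\Omega$ preserves $\K^H_{\I^+}$. Therefore $\rho\eta^H\in\K^H_{\I^+}$.

The sphere $S^U$ is obtained from $S^{U^H}$ by attaching finitely many cells $H/K\times D^k$ with $K<H$. So $\rho$ is a finite composite of base changes of maps
\[
\Map(D^k,Z_K)\to\Map(\partial D^k,Z_K),\qquad Z_K(X)=(S^U\wedge Y(X))^K.
\]
The map $S^{U^K}\wedge Y^K\to*$ lies in $\K^K_\I$, so $Z_K\to*$ lies in $\K^H_{\I^+}$ by Lemma \ref{lem:raise}. By left exactness the displayed maps lie in $\K^H_{\I^+}$, and hence so does $\rho$.

The last claim follows by taking the colimit over $U$.
\end{proof}

\subsection{Stability and generators}

\begin{proposition}\label{prop:stable}
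The $\infty$-category $\HH_d$ is stable.
\end{proposition}

\begin{proof}
It is closed under finite limits and all colimits among pointed $d$-polynomial functors. Its suspension functor is $P_d\Sigma$, and the unit $F\to\Omega P_d\Sigma F\simeq P_d\Omega\Sigma F$ is an equivalence by Theorem \ref{thm:susp}. It remains to show that $\Omega$ is conservative on $\HH_d$. The counit is then also an equivalence, so $\Omega$ is invertible and $\HH_d$ is stable \cite[Proposition 1.4.2.11]{Lur17}.

For $F\in\HH_d$, let $m\colon F_0\to F$ be the inclusion of the basepoint components of the spaces $F(V)^H$. Then $T_dm$ is a monomorphism from a pointed object to $*$, so $m\in\K_\I$. Since $m$ is a monomorphism, $m\simeq m\star m$, and this lies in $\K_{\I^+}$ by \eqref{eq:product}. Thus $F\simeq P_dF_0$. If $F\to F'$ is an equivalence after looping, then $F_0\to F'_0$ is an equivalence, and hence so is $F\to F'$.
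\end{proof}

For $A\in\I(H)$, the functor $Y_{A,V}=G_+\wedge_H\J_A(V,-)$ is $d$-reduced, as it is the cofibre of $s_{H,V,A}$. We write $Y_A=Y_{A,0}=G_+\wedge_HS^{A\otimes-}$.

\begin{proposition}\label{prop:gen}
Let $F\in\HH_d$. If the mapping spectrum from $P_dY_A$ to $F$ vanishes for all $H\leq G$ and all $A\in\I^0(H)$, then $F\simeq*$.
\end{proposition}

\begin{proof}
For $d$-reduced $Y$, write $F(Y)$ for the mapping spectrum from $P_dY$ to $F$. We first show, by induction on $H$, that $F(Y_{A,V})\simeq0$ for all $A\in\I^0(H)$ and all $V$. The map
\[
S^{A\otimes V}\wedge\J_A(V,-)\cong\LL(V,-)_+\wedge S^{A\otimes-}\to S^{A\otimes-}
\]
is the pushout product of $\LL(V,-)\to*$ and $*\to S^{A\otimes-}$. It is a $P_d$-equivalence by Corollary \ref{cor:rep} and \eqref{eq:product}. So $F(-)$ vanishes on $G_+\wedge_H(S^{A\otimes V}\wedge\J_A(V,-))$. This functor is obtained from $S^{(A\otimes V)^H}\wedge Y_{A,V}$ by finitely many cofibre sequences, whose cofibres are suspensions of $Y_{A|_K,V|_K}$ with $K<H$. The inductive hypothesis gives $F(Y_{A,V})\simeq0$.

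If $A\in\I^+(H)$, then $P_dY_{A,V}\simeq*$. Hence $F^{(A)}(V)^H\simeq*$ for every $A\in\I(H)$. This space is the fibre of $F(V)^H\to\tau_AF(V)^H$ over the basepoint, so $\Omega F$ is $T_d$-local. Then $\Omega F\simeq T_d\Omega F\simeq*$, and $F\simeq*$ by stability.
\end{proof}

\section{The equivariant classification theorem}

We now construct homogeneous functors from spectra, compute their derivatives, and show that every homogeneous functor arises in this way. The calculation is the equivariant counterpart of \cite[Example 5.7]{Wei95}.

\subsection{Functors built from spectra}

Fix a degree $d$ and let $\Gamma=G\times O(n)$. Let $\F$ be the family of graphs $\Lambda_A\leq\Gamma$ of the homomorphisms $A\colon H\to O(n)$ which lie in $\I^0(H)$. For an orthogonal $\Gamma$-spectrum $\Theta$, write $\Theta|_A$ for its restriction to $H\cong\Lambda_A$, and set $\Theta_{h\F}=E\F_+\wedge_{O(n)}\Theta$. Define
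\[
E_\Theta(V)=(S^{\R^n\otimes V}\wedge\Theta)_{h\F},\qquad R\Theta(V)=\Omega^\infty E_\Theta(V).
\]

Let $V$ be an $H$-representation. A cell of $E\F$ as an $(H\times O(n))$-space contributes to $E_\Theta(V)$ a suspension of $H_+\wedge_K(S^{B\otimes V}\wedge\Theta|_B)$, for some $B\in\I^0(K)$. So by Section \ref{sec:spectra}, $\Theta\mapsto E_\Theta(V)$ is an exact, sum preserving functor from $\Sp^\F$ to genuine $H$-spectra. Consequently $R$ is a functor from $\Sp^\F$ to pointed input functors which preserves finite limits and filtered colimits.

\begin{remark}\label{rem:translate}
If $d=n$, then $\F=\F_n$ and $\Sp^\F$ is the $\infty$-category of $O(n)$-free genuine $\Gamma$-spectra. If $d=W$, then there is an isomorphism $O(W)\rtimes G\cong\Gamma$ taking $G$ to the graph of $W$, and $\F$ consists of the subgroups conjugate into $G$. So $\Sp^\F$ is given by orthogonal $(O(W)\rtimes G)$-spectra, with the equivalences of the underlying genuine $G$-spectra. These are the \emph{genuine $G$-spectra with an action of $O(W)$}, as in \cite{Yav24}. The bar construction $EO(W)$ is a model for $E\F$, so $R\Theta$ is the functor in Theorem \ref{thmA}.
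\end{remark}

For $H$-representations $A$, $B$ and $V$ there is a pairing, natural in $X$,
\begin{equation}\label{eq:pairing}
\LL(A,B)_+\wedge S^{\Hom(B,V)}\wedge\J_A(V,X)\to S^{\Hom(B,X)},\qquad(\phi,e,(f,x))\mapsto fe+x\phi^*.
\end{equation}
We first study it on fixed points. Write $S_B(X)=S^{\Hom_H(B,X)}$, and let $\nat$ denote the derived mapping spectrum of functors on $\LL^H$.

\begin{lemma}\label{lem:stiefel}
The pairing \eqref{eq:pairing} induces an equivalence
\[
\Sigma^\infty\LL^H(A,B)_+\wedge S_B(V)\to\nat(\J_A(V,-)^H,\Sigma^\infty S_B).
\]
\end{lemma}

\begin{proof}
The case $A=0$ is the Yoneda lemma. Suppose that $A=\alpha$ is irreducible. By \eqref{eq:schur}, the target is the fibre of $\Sigma^\infty S_B(V)\to\Sigma^\infty S_B(V\oplus\alpha)$. The map sends $(\phi,e)$ to the point $e$ together with the path $t\mapsto e+t\phi^*$, for $t\in[0,\infty]$. Up to a scalar, $\phi\mapsto\phi^*$ identifies $\LL^H(\alpha,B)$ with the unit sphere of $\Hom_H(B,\alpha)$. So this is the canonical map to the fibre for the cofibre sequence
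\[
S(\Hom_H(B,\alpha))_+\to S^0\to S^{\Hom_H(B,\alpha)},
\]
smashed with $\Sigma^\infty S_B(V)$. It is therefore an equivalence.

To iterate, let $\partial_A$ be the right adjoint of $S_A\wedge-$ on functors from $\LL^H$ to spectra. Then $\partial_{A\oplus\alpha}\simeq\partial_\alpha\partial_A$, and
\[
\partial_AE(V)=\nat(\LL^H(V,-)_+\wedge S_A,E)=\Omega^{\Hom_H(A,V)}\nat(\J_A(V,-)^H,E).
\]
By Lemma \ref{lem:cells}, $\partial_A$ preserves colimits. Let $N_{A,B}$ be the Thom space
\[
N_{A,B}=\hocolim_{\phi\in\LL^H(A,B)}\Sigma^\infty S_{B-\phi A}.
\]
The isomorphisms $S_{B-\phi A}\wedge S_A\cong S_B$ give a map $\nu_{A,B}\colon N_{A,B}\to\partial_A\Sigma^\infty S_B$. The map in the statement is the $\Hom_H(A,V)$-fold suspension of $\nu_{A,B}(V)$. So $\nu_{\alpha,B}$ is an equivalence for irreducible $\alpha$ and all $B$. Now $\nu_{A\oplus\alpha,B}$ is the composite
\[
\hocolim_\phi N_{\alpha,B-\phi A}\to\hocolim_\phi\partial_\alpha\Sigma^\infty S_{B-\phi A}\simeq\partial_\alpha N_{A,B}\to\partial_\alpha\partial_A\Sigma^\infty S_B,
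\]
as one sees by passing to adjoints. The result follows by induction on the number of irreducible summands of $A$.
\end{proof}

Let $Y$ be a finite pointed cell complex in $\E_H$, and let $E$ be a continuous functor from inner product spaces to orthogonal $H$-spectra. Forming $\Nat$ levelwise gives an orthogonal $H$-spectrum $\Nat(Y,E)$. It takes cell attachments in $Y$ to fibre sequences, and for $Y=H_+\wedge_K\LL(V,-)_+$ it is the spectrum coinduced from $E(V)$. So $\Nat(Y,-)$ preserves objectwise equivalences, cofibre sequences and sums. By compactness it commutes with $\Omega^\infty$. Moreover, restriction of natural transformations to fixed points gives an equivalence
\begin{equation}\label{eq:geom}
\Phi^H\Nat(Y,E)\simeq\nat(Y^H,\Phi^HE).
\end{equation}
It is enough to check this for $Y=H_+\wedge_K\LL(V,-)_+$. For $K<H$ both sides vanish, and for $K=H$ both sides are $\Phi^HE(V)$.

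\begin{proposition}\label{prop:deriv}
For all $H$-representations $A$ and $V$, the pairing \eqref{eq:pairing} induces an equivalence of $H$-spectra
\[
\mu\colon(\LL(A,\R^n)_+\wedge S^{\R^n\otimes V}\wedge\Theta)_{h\F}\to\Nat(\J_A(V,-),E_\Theta).
\]
\end{proposition}

\begin{proof}
Both sides are exact and preserve sums in $\Theta$, so we may assume that $\Theta=\Sigma^\infty(\Gamma/\Lambda_B)_+$ with $B\in\I^0(K)$. The projection $E\F\times\Gamma/\Lambda_B\to\Gamma/\Lambda_B$ is an equivariant homotopy equivalence. Let $\xi$ be the vector bundle $G\times_KB$ over $M=G/K$. Then $E_\Theta(X)$ is the suspension spectrum of the Thom space of $\Hom(\xi,X)$. The source of $\mu$ is the suspension spectrum of the Thom space of $\Hom(\xi,V)$ over the bundle $\LL(A,\xi)\to M$.

The map $\mu$ is compatible with restriction to subgroups, so it suffices to show that $\Phi^H\mu$ is an equivalence. We have
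\[
\Phi^HE_\Theta\simeq\hocolim_{m\in M^H}\Sigma^\infty S_{\xi_m},
\]
and $\nat(\J_A(V,-)^H,-)$ preserves colimits. So by \eqref{eq:geom}, $\Phi^H\mu$ is the homotopy colimit over $m\in M^H$ of the maps of Lemma \ref{lem:stiefel} for the representations $\xi_m$.
\end{proof}

\begin{corollary}\label{cor:deriv}
The functor $R\Theta$ is $n$-polynomial. For $A\in\I^0(H)$ there are natural equivalences
\[
(R\Theta)^{(A)}(V)\simeq\Omega^\infty(S^{A\otimes V}\wedge\Theta|_A),\qquad\Theta(R\Theta)^{(A)}\simeq\Theta|_A.
\]
\end{corollary}

\begin{proof}
If $\dim A>n$, then $\LL(A,\R^n)$ is empty. So $E_\Theta(V)\to\Nat(S\gamma_A(V,-)_+,E_\Theta)$ has trivial fibre and is an equivalence, and we apply $\Omega^\infty$. If $A\in\I^0(H)$, then $\LL(A,\R^n)\cong(H\times O(n))/\Lambda_A$, so the source of $\mu$ is equivalent to $S^{A\otimes V}\wedge\Theta|_A$. By the formula \eqref{eq:pairing}, these equivalences are compatible with the structure maps.
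\end{proof}

\subsection{The classification of homogeneous functors}

\begin{theorem}\label{thm:class}
For every compact Lie group $G$ and every degree $d$, the functor $R$ is an equivalence $\Sp^\F\to\HH_d$.
\end{theorem}

\begin{proof}
For $A\in\I^0(H)$, let $c_A=\Sigma^\infty(\Gamma/\Lambda_A)_+$. Then $R\Sigma^kc_A\simeq\Omega^\infty\Sigma^\infty\Sigma^kY_A$ for $k\geq0$. By Theorem \ref{thm:susp} this functor is $d$-reduced, and the unit
\[
\eta\colon Y_A\to Rc_A
\]
is a $P_d$-equivalence. Consider the spectra $\Theta$ such that $R\Sigma^k\Theta$ is $d$-reduced for all $k\in\mathbb Z$. They are closed under shifts, fibres and filtered colimits, and they include the generators $c_A$. So every $R\Theta$ is $d$-reduced. By Corollary \ref{cor:deriv}, $R$ takes values in $\HH_d$, and $Rc_A\simeq P_dY_A$.

The functor $R\colon\Sp^\F\to\HH_d$ preserves finite limits and filtered colimits. Both $\infty$-categories are stable, so it preserves all colimits. Consider the composite
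\begin{equation}\label{eq:ff}
\pi_0^H(\Theta|_A)=[c_A,\Theta]\xrightarrow{R}[Rc_A,R\Theta]\xrightarrow[\cong]{\eta^*}[Y_A,R\Theta]=\pi_0\big((R\Theta)^{(A)}(0)^H\big).
\end{equation}
Corollary \ref{cor:deriv} gives a natural bijection between the two ends, which by \eqref{eq:pairing} sends the identity of $c_A$ to $\eta$. So does \eqref{eq:ff}, and the two agree by the Yoneda lemma. Applying this to all shifts of $\Theta$, we see that $R$ is an equivalence on mapping spectra out of each $c_A$. As these objects generate and $R$ preserves colimits, $R$ is fully faithful.

The right adjoint of $R$ is exact and, by Proposition \ref{prop:gen}, detects zero objects. So it is conservative, and $R$ is an equivalence.
\end{proof}

With Remark \ref{rem:translate}, this proves Theorem \ref{thmA} and the first claim of Theorem \ref{thmB}. By Corollary \ref{cor:deriv}, it also shows that the $W$-homogeneous functors are exactly the $(\dim W)$-homogeneous functors with $T_WF\simeq*$.

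\begin{example}
Let $G=C_3$ and let $W$ be the irreducible representation of dimension two. Let $\Theta=\Sigma^\infty\widetilde EG$, with trivial action of $O(W)$. Then $R\Theta(V)$ is non-equivariantly contractible, and
\[
R\Theta(V)^G\simeq\Omega^\infty\Sigma^\infty\big(S^{\Hom_G(W,V)}\big)_{hU(1)}.
\]
This homogeneous functor is non-trivial, but it is constant in the only one-dimensional direction $V\mapsto V\oplus\R$.
\end{example}

\subsection{The layers of the tower}

For a pointed functor $F$, let $\Theta^d_F\in\Sp^\F$ be the spectrum with $D_dF\simeq R\Theta^d_F$. We show that it can be computed from $F$ itself.

\begin{lemma}\label{lem:vanish}
Let $A$ be an $H$-representation of dimension $n\geq1$. If $P_nF\simeq*$, then $\Theta F^{(A)}\simeq0$.
\end{lemma}

\begin{proof}
By the small object argument and Lemma \ref{lem:cells}, $F$ is a filtered colimit of functors obtained from $*$ by finitely many cobase changes of maps $s_{H',V',B}\pp(\partial D^k\to D^k)$ with $\dim B>n$. So we may assume that $F$ has this form. On $K$-fixed points, the fibres of $s_{H',V',B}$ are the unit spheres of $\Hom_K(B,X-V')$. Here $K$ acts on $B$ and $V'$ through a point of the compact manifold $(G/H')^K$, so in finitely many ways up to isomorphism. Hence for each $K$ there are finitely many $K$-representations $B_i$ of dimension greater than $n$, and a constant $c$, such that the connectivity of $F(X)^K$ is at least
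\[
\min_i\dim\Hom_K(B_i,X)-c\qquad\text{for all }X.
\]

Fix $K\leq H$. By Lemma \ref{lem:cells}, $F^{(A)}(V)^K$ is a finite limit of spaces $F(V\oplus U)^{K'}$, whose shape does not depend on $V$. For a $K'$-representation $B$ with $\dim B>n$, choose a finite dimensional $\tilde B\subseteq\Coind_{K'}^KB$ with $\dim\tilde B>n$. Then $\dim\Hom_{K'}(B,V\oplus U)\geq\dim\Hom_K(\tilde B,V)$. So the connectivity of $F^{(A)}(V)^K$ is at least $\min_j\dim\Hom_K(\tilde B_j,V)-c'$, for finitely many $\tilde B_j$ of dimension greater than $n$ and a constant $c'$.

Let $S$ be a finite set of irreducible $K$-representations containing the summands of $A$ and of the $\tilde B_j$. Let $V$ contain $m\dim\alpha/\dim\End_K(\alpha)$ copies of each $\alpha\in S$. These representations are cofinal as $S$ and $m$ grow, and $\dim\Hom_K(\alpha,V)=m\dim\alpha$ for $\alpha\in S$. So $F^{(A)}(V)^K$ is $(m(n+1)-c')$-connected, while $\dim(A\otimes V)^K=mn$. Therefore
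\[
\pi_k\Phi^K\Theta F^{(A)}=\colim_V\pi_{k+\dim(A\otimes V)^K}F^{(A)}(V)^K=0
\]
for all $k$ and all $K\leq H$.
\end{proof}

\begin{theorem}\label{thm:layers}
For every pointed functor $F$ and every degree $d$, there is a fibre sequence
\[
R\Theta^d_F\to P_dF\to T_dF,
\]
and $\Theta^d_F|_A\simeq\Theta F^{(A)}$ for all $A\in\I^0(H)$. If $P_0F\simeq*$, the sequence extends to a fibre sequence $P_dF\to T_dF\to R\Sigma\Theta^d_F$.
\end{theorem}

\begin{proof}
The first sequence is the definition of $\Theta^d_F$. The construction $F\mapsto\Theta F^{(A)}$ preserves fibre sequences. It vanishes on $T_dF$, which is strongly $A$-polynomial. It also vanishes on the fibre of $F\to P_dF$, by Lemma \ref{lem:vanish}, since $\K_{\I^+}\subseteq\K_{\langle n+1\rangle}$. So by Corollary \ref{cor:deriv},
\[
\Theta F^{(A)}\simeq\Theta(P_dF)^{(A)}\simeq\Theta(D_dF)^{(A)}\simeq\Theta^d_F|_A.
\]

Suppose that $P_0F\simeq*$, and let $C$ be the pushout of $*\leftarrow P_dF\to T_dF$. These two maps, and hence their diagonals, lie in $\K_{\langle1\rangle}$ and $\K_\I$ respectively. By \eqref{eq:product}, Theorem \ref{thm:BM} and left exactness, $P_dF\to T_dF\to P_dC$ is a fibre sequence. The map $*\to C$ lies in $\K_\I$, so $P_dC$ is $d$-homogeneous. Its loop functor is $D_dF$, so $P_dC\simeq R\Sigma\Theta^d_F$.
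\end{proof}

\subsection{Global orthogonal calculus}

We use Schwede's universal compact Lie group, the monoid $\M=\LL(\R^\infty,\R^\infty)$ \cite[Section 1]{Sch20}. A compact Lie subgroup of $\M$ is \emph{universal} if it makes $\R^\infty$ a complete universe. Every compact Lie group is isomorphic to a universal subgroup, and closed subgroups of universal subgroups are universal. If $H$ and $K$ are universal and $U_0\subseteq\R^\infty$ is a faithful $H$-representation, then restriction
\begin{equation}\label{eq:universal}
\M\to\LL(U_0,\R^\infty)
\end{equation}
is a $(K\times H)$-homotopy equivalence \cite[proof of Proposition 1.10]{Sch20}. Its target is a universal space for the family of graphs of homomorphisms from subgroups of $K$ to $H$ \cite[Proposition 1.1.26]{Sch18}.

A \emph{global functor} is a continuous functor from inner product spaces to $\M$-spaces. We test equivalences on $F(V)^H$, for all universal $H$ and all $H$-representations $V$. As in Section \ref{sec:input}, the resulting $\infty$-category $\E_\gl$ consists of the presheaves on the objects $\M\times_H\LL(V,-)$. The restrictions $\res_H\colon\E_\gl\to\E_H$ preserve limits and colimits, jointly detect equivalences, and have left adjoints $\M\times_H-$. We call $F$ \emph{$n$-polynomial} or \emph{$n$-homogeneous} if every $\res_HF$ is so.

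An \emph{$O(n)$-global equivalence} is a map of orthogonal $O(n)$-spectra which becomes an equivalence after restriction along every continuous homomorphism $A\colon H\to O(n)$ from a compact Lie group. Inverting these gives a stable, cocomplete $\infty$-category $\Sp^\gl_{O(n)}$. For any faithful $H$-representation $U_0$, the spectrum
\[
c_A=\Sigma^\infty_+\big(O(n)\times_H\LL(U_0,-)\big)
\]
corepresents $\Theta\mapsto\pi_0^H(A^*\Theta)$, with the class of $[1,\mathrm{id}_{U_0}]$ as universal element. These spectra are compact generators. For these facts see \cite[Appendix A]{Sch22}.

\begin{theorem}\label{thm:global}
For $n\geq0$, there is a left exact localisation $P_n$ of $\E_\gl$ onto the $n$-polynomial functors, and $\res_HP_n\simeq P_n\res_H$ for all $H$. For $n\geq1$, the $\infty$-category of $n$-homogeneous global functors is equivalent to $\Sp^\gl_{O(n)}$.
\end{theorem}

\begin{proof}
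Let $\K$ be the class of maps all of whose restrictions are $P_n$-equivalences. It is strongly saturated and stable under base change. Let $s$ be the projection $S\gamma_A(V,-)\to\LL(V,-)$, for $H$-representations $V$ and $A$ with $\dim A>n$. We claim that $\M\times_Hs\in\K$. By \eqref{eq:universal}, its restriction to $K$ is the colimit of the maps $\LL(U_0,U)\times_Hs$, over finite dimensional $K$-subrepresentations $U\subseteq\R^\infty$. The $K$-fixed points of such a map form a bundle over the manifold $(\LL(U_0,U)/H)^K$. The fibres are the maps $s^K_{\beta^*V,\beta^*A}$, for homomorphisms $\beta\colon K\to H$. As $\dim\beta^*A>n$, the claim follows from Theorem \ref{thm:fixed}.

Given $f\in\K$, factor it as $rl$, with $l$ in the saturated class generated by the maps $\M\times_Hs$ and $r$ right orthogonal to them. Each $\res_Hr$ lies in $\K_{\langle n+1\rangle}$ and is right orthogonal to it, so $r$ is an equivalence. Hence the maps $\M\times_Hs$ generate $\K$. By \cite[Propositions 5.5.4.15 and 6.2.1.1]{Lur09}, this proves the first claim.

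Now let $n\geq1$. Since $\Omega$ and $P_n\Sigma$ commute with restriction, the $n$-homogeneous global functors form a stable $\infty$-category, by Proposition \ref{prop:stable}. For universal $H$ and $\dim A=n$, put $Y_A=\M_+\wedge_HS^{A\otimes-}$. By adjunction, the conclusion of Proposition \ref{prop:gen} holds for these functors.

For an orthogonal $O(n)$-spectrum $\Theta$, define
\[
R_\gl\Theta(V)=\colim_{U\subseteq\R^\infty}\Omega^U\big(\LL(\R^n,U)_+\wedge_{O(n)}(S^{\R^n\otimes V}\wedge\Theta(U))\big),
\]
with the action of $\M$ from \cite[Section 3]{Sch20}. Before taking the colimit, we replace this functor of $(V,U)$ by a functorial cellular approximation, with respect to all closed subgroups of $O(V)\times O(U)$. The maps in the colimit are then closed embeddings. For universal $H$, the space $\LL(\R^n,\R^\infty)$ is a model for $E\F_n$. So by compactness
\begin{equation}\label{eq:resR}
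\res_HR_\gl\Theta\simeq R\Theta,
\end{equation}
where on the right $\Theta$ is an $(H\times O(n))$-spectrum with trivial $H$-action. Thus $R_\gl$ inverts $O(n)$-global equivalences, takes $n$-homogeneous values, and preserves colimits.

For $\Theta=c_A$, the term at $U$ in the colimit is $\Omega^U\Sigma^U$ applied to
\[
(\LL(A,U)\times\LL(U_0,U))_+\wedge_HS^{A\otimes V}.
\]
Choose $H$-embeddings of $A$ and $U_0$ in $\R^\infty$. The map $\M\to\LL(A,\R^\infty)\times\LL(U_0,\R^\infty)$ is a $(K\times H)$-equivalence for each universal $K$. This follows from \eqref{eq:universal}, because $\LL(A,\R^\infty)$ has contractible fixed points for every graph subgroup. So we obtain a map $\eta\colon Y_A\to R_\gl c_A$, whose restriction to $K$ is the unit $\res_KY_A\to\Omega^\infty\Sigma^\infty\res_KY_A$. The first part of the proof shows that $\res_KY_A$ is $n$-reduced. So $\eta$ is a $P_n$-equivalence, by Theorem \ref{thm:susp}.

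Finally, \eqref{eq:resR} and Corollary \ref{cor:deriv} give a natural bijection $\pi_0^H(A^*\Theta)\cong[Y_A,R_\gl\Theta]$, which sends the universal element to $\eta$. So the composite \eqref{eq:ff} is bijective for $R_\gl$. As in the proof of Theorem \ref{thm:class}, it follows that $R_\gl$ is fully faithful with a conservative right adjoint, and so is an equivalence.
\end{proof}

\end{document}
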